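\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\B{\mathcal{B}}
\newcommand{\FP}[3]{F\!\left(\begin{matrix}#1\\#2\end{matrix}\,\bigg\vert\,#3\,\bigg\vert\,x\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Polynomial perturbations of Clausen's identity and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Clausen's identity writes the square of a special ${}_2F_1$ series as a ${}_3F_2$ series. Karp, and then Karp and Shukla, extended it to certain series whose coefficients are multiplied by the values of a polynomial. We first give an explicit formula for the product of two perturbations of ${}_2F_1(a,b;a+b+m+1/2;x)$ by arbitrary polynomials of degrees $p$ and $q$ with $p+q\le 2m+1$, and show that this range is optimal. The characteristic polynomial has generic degree $2m+\max(p,q)$, which settles Karp's questions about it. Our main result is a converse: we determine all hypergeometric series, of any order and with any complex parameters, whose square is hypergeometric. They form four families, generated by Clausen's ${}_2F_1$, the Bessel series ${}_0F_1$, the exponential function and Lambert's generalized binomial series.
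\end{abstract}

\section{Introduction and preliminaries}

We call a power series $f(x)=\sum_{k\ge0}\gamma_kx^k$, convergent or not, \emph{hypergeometric} if it is a polynomial or if $\gamma_{k+1}/\gamma_k$ agrees with a rational function of $k$ for all large $k$. Finitely many exceptions are allowed because a perturbing polynomial may vanish at an integer. Our necessary conditions hold a fortiori under the stricter definition without exceptions. Write $\theta=x\,d/dx$, and let $(t)_k$ and $[t]_k$ be the rising and falling factorials. Following \cite{Karp}, the \emph{perturbation} of a series by a polynomial $P$ is denoted by
$$
\FP{\mathbf a}{\mathbf b}{P}=\sum_{k=0}^\infty\frac{(\mathbf a)_k}{(\mathbf b)_kk!}P(k)x^k,
$$
where $(\mathbf a)_k=(a_1)_k(a_2)_k\cdots$. It results from applying $P(\theta)$ to the unperturbed series.

Two simple facts will be used repeatedly. First, if $f$ is hypergeometric, then so is every power series given by a finite sum
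\begin{equation}\label{eq:closure}
\sum_i x^{n_i}P_i(\theta)f,\qquad n_i\in\Z,\quad P_i\in\C[t],
\end{equation}
since its coefficients are eventually $\gamma_k$ times a rational function of $k$. Second, if $f$ is hypergeometric and not a polynomial, then $\gamma_{k+1}/\gamma_k\sim\lambda k^{-d}$ with $d\in\Z$, $\lambda\neq0$. We say that $f$ has \emph{type} $(d,\lambda)$. Write this ratio as $B(k)/A(k+1)$ with $A$ monic, and include in both polynomials a common factor vanishing at $k=-1$ and at the exceptional $k$. Then $f$ is annihilated by
\begin{equation}\label{eq:L}
L=A(\theta)-xB(\theta),\qquad \deg A-\deg B=d,
\end{equation}
and $B$ has leading coefficient $\lambda$.

The best known hypergeometric square is due to Clausen \cite{Clausen}:
\begin{equation}\label{eq:Clausen}
\big[{}_2F_1(a,b;a+b+\tfrac12;x)\big]^2={}_3F_2(2a,2b,a+b;\,a+b+\tfrac12,2a+2b;\,x).
\end{equation}
Orr found companions of \eqref{eq:Clausen} with two different factors \cite[\S10.1]{Bailey}. As recounted in \cite{KS}, Goursat \cite{Goursat} identified $c=a+b+m+1/2$, $m\in\N_0$, as the condition for the square of ${}_2F_1(a,b;c;x)$ to be hypergeometric, and Askey \cite{Askey} computed this square for $m=1$. Double series for the square were given by Chaundy \cite{Chaundy} and Vidunas \cite{Vidunas}.

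Polynomial perturbations entered the subject with Karp's paper \cite{Karp}. For the same $c$ and $\deg P=m$, he proved that the square of $F(a,b;c\,|P|\,x)$ is a rational perturbation of a ${}_3F_2$ series. His rational function is a composition of Miller--Paris operators and depends on the zeros of $P$. He asked whether it can be computed from the values of $P$, whether it can always be replaced by a polynomial and of what degree, and whether it has a simpler form. Karp and Shukla \cite{KS} then found the square of the unperturbed series for every $m$, as well as its product with one perturbation of degree at most $2m+1$.

This paper has two goals. In Section~2 we perturb both factors independently. Theorem~\ref{th:product} contains the product formulas of \cite{Karp,KS} and answers Karp's questions, and Theorem~\ref{th:sharp} shows that its range cannot be enlarged. The main goal, reached in Section~3, is to find \emph{all} hypergeometric series with a hypergeometric square (Theorem~\ref{th:main}). No restriction is placed on the order, the parameters or the radius of convergence. To our knowledge, earlier converse statements concern only the Gauss series. Section~4 lists what remains open.

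\section{Products of polynomially perturbed Gauss series}

We begin with a form of Newton's interpolation formula adapted to Cauchy products.

\begin{lemma}\label{lm:Newton}
Let $P,Q$ be nonzero polynomials of degrees $p\ge q$, and let $J=\lfloor(p+q)/2\rfloor$. Then
\begin{equation}\label{eq:Newton}
\frac{P(k)Q(l)+Q(k)P(l)}2=\sum_{j=0}^Js_j(k+l)[k]_j[l]_j,
\end{equation}
where
\begin{equation}\label{eq:sj}
s_j(t)=\frac1{2\,j!}\sum_{i=0}^j(-1)^{j-i}\binom ji\frac{t-2i}{(t-i-j)_{j+1}}\big(P(i)Q(t-i)+Q(i)P(t-i)\big)
\end{equation}
is a polynomial of degree at most $p-j$. If $\varepsilon_j$ is its coefficient at $t^{p-j}$, then not all $\varepsilon_j$ vanish.
\end{lemma}
\begin{proof}
The left side of \eqref{eq:Newton} is symmetric, of degree at most $p$ in each variable and of total degree at most $p+q$. As a polynomial in $t=k+l$ and $z=kl$, it therefore has total degree at most $p$ and degree at most $J$ in $z$. We have
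$$
[k]_j[l]_j=\prod_{i=0}^{j-1}(z-z_i),\qquad z_i=i(t-i).
$$
This product is monic of degree $j$ in $z$ and has total degree $j$ in $(t,z)$. Hence \eqref{eq:Newton} holds with polynomials $s_j$ of degree at most $p-j$. They are the divided differences at the nodes $z_0,\ldots,z_j$, and $z_i-z_n=(i-n)(t-i-n)$ gives \eqref{eq:sj}. Finally, the coefficient at $k^p$ in \eqref{eq:Newton} is $\sum_j\varepsilon_j[l]_j$ on the right and a nonzero polynomial of degree $q$ on the left.
\end{proof}

\subsection{The product formula}

\begin{theorem}\label{th:product}
Let $m\in\N_0$ and $c=a+b+m+1/2$. Assume that $c,a+b\notin-\N_0$ and $(a+\frac12)_m(b+\frac12)_m\ne0$. Let $P,Q$ be nonzero polynomials of degrees $p\ge q$ with $p+q\le2m+1$. Then
\begin{equation}\label{eq:product}
\FP{a,b}{c}{P}\FP{a,b}{c}{Q}=\FP{2a,2b,a+b}{c,2c-1}{R},
\end{equation}
where $R(t)=\sum_{j=0}^Js_j(t)R_j(t)$, with $J$ and $s_j$ as in Lemma~\ref{lm:Newton} and
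\begin{equation}\label{eq:Rj}
R_j(t)=\frac{(a)_j(b)_j(c+t-j)_j}{(a+b)_m}\sum_{l=j}^m\binom{m-j}{l-j}\frac{(\frac12)_{l-j}\,[t]_{2l}\,(a+b+t)_{m-l}}{4^l(a+\frac12)_l(b+\frac12)_l}.
\end{equation}
The degree of $R$ is at most $2m+p$, with equality for all $(a,b)$ outside an algebraic curve.
\end{theorem}

The proof reduces the product to squares of derivatives. This idea was used in \cite[Section~3]{KS} for $Q=1$; Lemma~\ref{lm:Newton} carries it out for any pair of polynomials.

\begin{proof}
The coefficients on both sides are rational in $a,b$, so we may take $a,b$ generic. Put $\phi={}_2F_1(a,b;c;x)=\sum\gamma_kx^k$. The coefficient at $x^n$ on the left of \eqref{eq:product} is $\sum_{k+l=n}P(k)Q(l)\gamma_k\gamma_l$. After symmetrization in $k,l$, Lemma~\ref{lm:Newton} turns it into $\sum_{j\le J}s_j(n)M_j(n)$, where $M_j(n)$ is the coefficient at $x^n$ in
$$
\big(x^j\phi^{(j)}\big)^2=x^{2j}\,\frac{(a)_j^2(b)_j^2}{(c)_j^2}\,\big[{}_2F_1(a+j,b+j;c+j;x)\big]^2 .
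$$
Note that $j\le J\le m$.

Chaundy's formula \cite[(6)]{Chaundy}, \cite[(16.12.3)]{DLMF} states that the coefficient at $x^k$ in $[{}_2F_1(\alpha,\beta;\delta;x)]^2$ is
$$
\frac{(2\alpha)_k(2\beta)_k(\delta-\frac12)_k}{(\delta)_k(2\delta-1)_kk!}\,
{}_4F_3\!\left(\begin{matrix}-\frac k2,\frac{1-k}2,\frac12,\alpha+\beta-\delta+\frac12\\ \alpha+\frac12,\beta+\frac12,\frac32-\delta-k\end{matrix}\,\bigg\vert\,1\right).
$$
For $\delta=\alpha+\beta+\mu+1/2$ with $\mu\in\N_0$, this equals
$$
\frac{(2\alpha)_k(2\beta)_k}{(\delta)_k(2\delta-1)_kk!}\sum_{i=0}^\mu\binom\mu i\frac{(\frac12)_i[k]_{2i}(\delta-\frac12)_{k-i}}{4^i(\alpha+\frac12)_i(\beta+\frac12)_i}.
$$
Take $\alpha=a+j$, $\beta=b+j$, $\delta=c+j$, $\mu=m-j$, $k=n-2j$ and $l=i+j$. Applying $(2z)_{2j}=4^j(z)_j(z+\frac12)_j$ with $z=a,\,b,\,c-\frac12$, we get
$$
M_j(n)=\frac{(2a)_n(2b)_n(a)_j(b)_j}{(c)_{n-j}(2c-1)_nn!}\sum_{l=j}^m\binom{m-j}{l-j}\frac{(\frac12)_{l-j}[n]_{2l}(c-\frac12)_{n-l}}{4^l(a+\frac12)_l(b+\frac12)_l}.
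$$
For $n<2j$ both sides vanish. Since
$$
\frac1{(c)_{n-j}}=\frac{(c+n-j)_j}{(c)_n},\qquad (c-\tfrac12)_{n-l}=\frac{(a+b)_n(a+b+n)_{m-l}}{(a+b)_m},
$$
this proves \eqref{eq:product}.

By \eqref{eq:Rj}, $\deg R_j\le2m+j$, and only the term $l=m$ contributes to the top coefficient. Thus $\deg R\le 2m+p$, and the coefficient at $t^{2m+p}$ is
$$
\frac{\sum_{j=0}^J\varepsilon_j(\frac12)_{m-j}(a)_j(b)_j}{4^m(a+b)_m(a+\frac12)_m(b+\frac12)_m}.
$$
The numerator is a nonzero polynomial in $a,b$, because the products $(a)_j(b)_j$ are linearly independent.
\end{proof}

\begin{corollary}\label{cr:square}
Let $a,b,c,m$ be as in Theorem~\ref{th:product} and $\deg P=m$. The square of $F(a,b;c\,|P|\,x)$ is the right side of \eqref{eq:product} with a polynomial $R$ of degree at most $3m$, and generically exactly $3m$. This polynomial is computed from the values of $P$ by \eqref{eq:sj} and \eqref{eq:Rj}.
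\end{corollary}

For $m=1$ and $P(t)=t+\rho$ we have $s_0=\rho(\rho+t)$ and $s_1=1$. Hence $2(2a+1)(2b+1)(a+b)R(t)$ equals
$$
\rho(\rho+t)\big(t^2+(8ab+4a+4b+1)t+2(2a+1)(2b+1)(a+b)\big)+2ab\,t(t-1)(t+a+b+\tfrac12),
$$
which is the cubic found in \cite{Karp}. For $m=2$ degree $6$ always suffices, including the case of two unit shifts, where \cite{Karp} reports degree $8$.

\begin{remark}
For $m\ge1$ and generic $a,b,P$, the degree $3m$ cannot be lowered by shifting the five parameters on the right of \eqref{eq:product} by integers. These parameters are distinct modulo $\Z$, so such a reduction would force $R$ to vanish at one of $-2a$, $-2b$, $-a-b$, $1-c$, $2-2c$. The five values of $R$ depend polynomially on the coefficients of $P$, so it is enough to see that they are nonzero for $P=1$, when $R=R_0$. As a function of $a$, the last term of $R_0$ is the only one with a pole at $a=1/2-m$, and its residue is proportional to $[t]_{2m}$. This handles the last four points, and symmetry handles the first.
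\end{remark}

\begin{corollary}\label{cr:Orr}
Let the triples $(a_i,b_i,c_i)$, $i=1,2$, differ by integers, let $\delta_i=c_i-a_i-b_i\in\frac12+\Z$, and let the parameters be otherwise generic. If $\deg P+\deg Q\le\delta_1+\delta_2$, then $F(a_1,b_1;c_1\,|P|\,x)\,F(a_2,b_2;c_2\,|Q|\,x)$ is a polynomial perturbation of a ${}_3F_2$ series.
\end{corollary}
\begin{proof}
Choose $a$ among $a_1,a_2$ and $b$ among $b_1,b_2$ with the least real part, and $c$ among $c_1,c_2$ with the greatest. Put $m=c-a-b-1/2$. Then ${}_2F_1(a_i,b_i;c_i;x)$ is a perturbation of ${}_2F_1(a,b;c;x)$ of degree $m+1/2-\delta_i$. So the two factors are perturbations whose degrees sum to at most $2m+1$, and Theorem~\ref{th:product} applies.
\end{proof}

Orr's products of two contiguous series belong to the case $P=Q=1$, $\delta_1=-1/2$, $\delta_2=1/2$.

\subsection{Optimality of the range}

We regard functions as germs at $x=1/2$. Let $\sigma$ and $\tau$ denote analytic continuation along the positively oriented circles $|x|=1/2$ and $|x-1|=1/2$. A \emph{branch} of a function is its image under an element of the group generated by $\sigma$ and $\tau$. Let $\O$ be the ring of germs that extend holomorphically to the disc $|x-1|<1$; it is fixed pointwise by $\tau$.

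For a series of type $(0,1)$, the operator \eqref{eq:L} has only the singular points $0,1,\infty$, all regular. The branches of such a series thus span a finite-dimensional space and have at most power growth at these points. Part (a) of the next lemma is Pochhammer's classical observation; see \cite[Section~2]{BH}.

\begin{lemma}\label{lm:branch}
Let $h$ be a hypergeometric series that converges for $|x|<1$ and can be continued along every path in $\C\setminus\{0,1\}$.

\emph{(a)} For each branch $g$ of $h$ there is $\kappa\in\C$ with $g-\kappa h\in\O$. If $h$ has type $(0,1)$, then $h\notin\O$.

\emph{(b)} If $(\tau-1)^3h=0$, then $(\tau-1)^2h=0$.

\emph{(c)} Suppose that $h=h_0+h_1+h_2$, where $h_0\in\O$, $h_1\ne0$, $\tau h_1=\zeta h_1$, $\tau h_2=\zeta^2h_2$ and $\zeta\ne1$. Then $h_2\in\O$.
\end{lemma}
\begin{proof}
If $h$ is not of type $(0,1)$, then it is a polynomial or $x=1$ is an ordinary point of \eqref{eq:L}, so all its branches lie in $\O$. Let $h$ have type $(0,1)$. Its radius of convergence is $1$, and $x=1$ is the only possible singularity on the unit circle. Hence $h\notin\O$.

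Let $n$ be the order of $L$ and put $z=1-x$. Then $Lz^k=O(z^{k-n+1})$, and the coefficient at $z^{k-n+1}$ is nonzero for large $k$. For large $N$, the condition $Ly=O(z^N)$ imposes $N$ linear equations on the first $N+n-1$ coefficients of $y\in\C[[z]]$. The equation $Ly=0$ then determines the other coefficients recursively. This gives at least $n-1$ independent formal solutions, which converge because the singular point is regular. So the solutions of $L$ form a one-dimensional space modulo $\O$, proving (a).

By (a), $(\tau-\kappa)h\in\O$ for some $\kappa$. Hence $(\tau-1)(\tau-\kappa)h=0$, which implies (b). In case (c) we have $(\zeta-\kappa)h_1+(\zeta^2-\kappa)h_2\in\O$. The eigenvalue $\zeta$ differs from $1$ and from $\zeta^2$, so $\kappa=\zeta$, and then $h_2\in\O$.
\end{proof}

\begin{theorem}\label{th:sharp}
Suppose that $c,a+b\notin-\N_0$ and that none of $a$, $b$, $c-a$, $c-b$, $2(a-b)$ is an integer. Let $P,Q$ be nonzero polynomials of degrees $p,q$. The product on the left of \eqref{eq:product} is hypergeometric if and only if $c=a+b+m+1/2$ with $m\in\N_0$ and $p+q\le2m+1$.
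\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{th:product}. For necessity, let $\phi={}_2F_1(a,b;c;x)$. Since $a,b,c-a,c-b\notin\Z$, the monodromy of the Gauss equation is irreducible \cite[Section~3]{BH}. The operators $P(\theta)$ and $Q(\theta)$ commute with the monodromy and do not annihilate $\phi$, so they are injective on the space of solutions. For solutions $y,z$ put
$$
H(y)=P(\theta)y\cdot Q(\theta)y,\qquad H(y,z)=H(y+z)-H(y)-H(z).
$$
Assume that $H(\phi)$ is hypergeometric, and let $s=c-a-b$.

If $s\in\Z$, then $\tau\phi=\phi+w$ with $\tau w=w$, and $w\ne0$ by irreducibility. Thus $(\tau-1)^2H(\phi)=2H(w)\ne0$ and $(\tau-1)^3H(\phi)=0$, contrary to Lemma~\ref{lm:branch}(b).

So $s\notin\Z$, and $\phi=u+v$, where $u\in\O$ and $v$ is a multiple of the solution with exponent $s$ at $x=1$. Let $w_a,w_b$ be the solutions behaving like $x^{-a},x^{-b}$ at infinity. By irreducibility, $u$ and $v$ are nonzero, and each has nonzero components along both $w_a$ and $w_b$. Hence $H(u,v)$ is a combination of $H(w_a)$, $H(w_a,w_b)$, $H(w_b)$ in which the first has a nonzero coefficient. The exponents $2a$, $a+b$, $2b$ are distinct modulo $\Z$, so $H(u,v)\neq0$.

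Lemma~\ref{lm:branch}(c), applied to $H(\phi)=H(u)+H(u,v)+H(v)$, now gives $H(v)\in\O$. But $H(v)$ is $(1-x)^{2s-p-q}$ times a function holomorphic and nonzero at $x=1$. Therefore $2s-p-q\in\N_0$, which is the claim.
\end{proof}

\section{Hypergeometric series with hypergeometric squares}

For an integer $\nu\ge1$, Lambert's generalized binomial series $\B_\nu$ is the power series solution of $y=1+xy^\nu$. For $r\in\C$ we have \cite[\S5.4]{GKP}
\begin{equation}\label{eq:Lambert}
\B_\nu(x)^r=1+\sum_{k=1}^\infty\frac{r\,[\nu k+r-1]_{k-1}}{k!}x^k.
\end{equation}
In particular, $\B_1=1/(1-x)$. The square of \eqref{eq:Lambert} is a series of the same form, so there are hypergeometric squares of arbitrarily high order. Our main theorem says that these, Clausen's identity and two confluent cases account for all examples.

\begin{theorem}\label{th:main}
A power series $f$ and its square are both hypergeometric if and only if, after a substitution $x\to\lambda x$ with $\lambda\ne0$, the series $f$ has one of the following forms:
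\begin{enumerate}
\item[\emph{(i)}] $U_0(x)\phi(x)+U_1(x)(1-x)\phi'(x)$, where $\phi={}_2F_1(a,b;a+b+\frac12;x)$ with $\operatorname{Re}a,\operatorname{Re}b>0$, and $U_0,U_1\in\C[x,x^{-1}]$;
\item[\emph{(ii)}] $x^{-N}P(\theta)\,{}_0F_1(-;c;x)$, where $N\in\N_0$ and $\operatorname{Re}c>1$;
\item[\emph{(iii)}] $P(x)e^x$;
\item[\emph{(iv)}] $\B_\nu(x)^rP(\B_\nu(x))$, where $\nu\ge1$ is an integer and $r\in\C$.
\end{enumerate}
Here $P$ is a polynomial. In \emph{(i)} and \emph{(ii)} the expression is required to have no pole at $x=0$.
\end{theorem}

\begin{remark}
If $a,b\notin\Z$, a series of the form (i) is, up to a power of $x$, a perturbed Gauss series of the kind squared in \cite{Karp}. To see this, let $\mathcal F_m(a,b)$ be the space of all $F(a,b;a+b+m+\frac12\,|P|\,x)$ with $\deg P\le m$. Both $\phi$ and $(1-x)\phi'$ lie in $\mathcal F_1(a,b)$, with $P(t)$ proportional to $t+a+b+\frac12$ and $t-2ab$, respectively. Comparing coefficients shows that $\mathcal F_m(a,b)$ and $x\mathcal F_m(a,b)$ are contained in $\mathcal F_{m+2}(a-1,b-1)$. Hence $x^Nf\in\mathcal F_{2j+1}(a-j,b-j)$ for suitable $N$ and $j$.
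\end{remark}

The proof occupies four lemmas. The first gives sufficiency, the next two treat series with a finite positive radius of convergence, and the last treats entire and divergent series.

\begin{lemma}\label{lm:suff}
Every power series of the form \emph{(i)--(iv)} is hypergeometric, and so is its square.
\end{lemma}
\begin{proof}
In case (i), $f$ is hypergeometric by \eqref{eq:closure}. Put $h=\phi^2$ and $c=a+b+\frac12$. Then $2\phi\phi'=h'$, and the Gauss equation gives
$$
2x(1-x)\phi'^2=x(1-x)h''+(c-(a+b+1)x)h'-2abh.
$$
So $f^2$ arises from $h$ as in \eqref{eq:closure}, and $h$ is hypergeometric by \eqref{eq:Clausen}.

In case (ii), put $\phi={}_0F_1(-;c;x)$. The Chu--Vandermonde sum gives $h=\phi^2={}_1F_2(c-\frac12;c,2c-1;4x)$. Since $x\phi''+c\phi'=\phi$, the series $f$ is a combination of $\phi$ and $\phi'$ over $\C[x,x^{-1}]$, and $2x\phi'^2=xh''+ch'-2h$. We conclude as before.

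Case (iii), and case (iv) with $\nu=1$, follow from \eqref{eq:closure}. For $\nu\ge2$ and $j\in\Z$, formula \eqref{eq:Lambert} shows that the coefficients of $\B_\nu^{r+j}$ are eventually a rational function of $k$ times $\Gamma(\nu k+r)/(k!\,\Gamma((\nu-1)k+r))$. Thus every series (iv) is hypergeometric. Its square again has the form (iv).
\end{proof}

\begin{lemma}\label{lm:local}
Suppose that $f$ has type $(0,1)$, that $f^2$ is hypergeometric, and that $\tau f\notin\C f$. Then $f=u+v$ with $0\ne u\in\O$ and $0\ne v\in\sqrt{1-x}\,\O$. Moreover, every branch of $f$ lies either in $\O$ or in the plane $\Pi=\C u+\C v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:branch}(a), $f\notin\O$ and $\tau f=\zeta f+w$ with $w\in\O$. Here $w\neq0$ by assumption. If $\zeta=1$, then $(\tau-1)^2f^2=2w^2\ne0$ and $(\tau-1)^3f^2=0$, contrary to Lemma~\ref{lm:branch}(b). So $\zeta\ne1$.

Put $u=w/(1-\zeta)$ and $v=f-u$. Then $u,v\ne0$ and $\tau v=\zeta v$. Lemma~\ref{lm:branch}(c), applied to $f^2=u^2+2uv+v^2$, gives $v^2\in\O$. Hence $\zeta=-1$ and $v\in\sqrt{1-x}\,\O$.

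By Lemma~\ref{lm:branch}(a), any branch of $f$ can be written as $g=\alpha v+w_1$ with $w_1\in\O$. Since $g^2$ is a branch of $f^2$, the same lemma gives $g^2-\kappa f^2\in\O$ for some $\kappa$. The part of this function that changes sign under $\tau$ must vanish, so $\alpha w_1v=\kappa uv$. Thus either $\alpha=0$ or $w_1\in\C u$.
\end{proof}

\begin{lemma}\label{lm:Fuchs}
If $f$ has type $(0,1)$ and $f^2$ is hypergeometric, then $f$ has the form \emph{(i)} or \emph{(iv)}, up to scaling of $x$.
\end{lemma}
\begin{proof}
Note that $\sigma f=f$. If $\tau f=e^{2\pi i\alpha}f$, then $(1-x)^{-\alpha}f$ is single-valued and holomorphic on $\C\setminus\{1\}$, with power growth at $1$ and $\infty$. It is then a Laurent polynomial in $1-x$, and we have (iv) with $\nu=1$. Otherwise Lemma~\ref{lm:local} applies. Put $f_0=\tau f=u-v$. Then $f,f_0$ is a basis of $\Pi$, and $\tau$ interchanges its elements.

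\emph{Case 1: $\sigma f_0\in\Pi$.} We use Riemann's classical comparison of functions with equal monodromy. Write $\sigma f_0=\alpha f+\beta f_0$. The characteristic polynomial of $\sigma\tau$ on $\Pi$ is $z^2-\alpha z-\beta$, so it determines the matrix of $\sigma$. Choose $a,b$ with positive real parts such that its roots are $e^{-2\pi ia}$ and $e^{-2\pi ib}$. Let $c=a+b+\frac12$ and $\phi={}_2F_1(a,b;c;x)$.

By the connection formula \cite[(2.3.13)]{AAR}, $\phi=u_1+v_1$ with $u_1\in\O$ and $v_1\in\sqrt{1-x}\,\O$, where
$$
u_1(1)=\frac{\Gamma(c)\Gamma(\frac12)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}\ne0,\qquad
\lim_{x\to1}\frac{v_1}{\sqrt{1-x}}=\frac{\Gamma(c)\Gamma(-\frac12)}{\Gamma(a)\Gamma(b)}\ne0 .
$$
So $\phi,\tau\phi$ is a basis of solutions of the Gauss equation. Its elements are interchanged by $\tau$, and $\sigma\phi=\phi$. The eigenvalues of $\sigma\tau$, a circuit around both $0$ and $1$, are $e^{-2\pi ia}$ and $e^{-2\pi ib}$. Consequently $\sigma$ and $\tau$ have the same matrices in the bases $(f,f_0)$ and $(\phi,\tau\phi)$, and hence also in the bases $(u,v)$ and $(u_1,v_1)$.

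The Wronskian $W=u_1v_1'-u_1'v_1$ is a nonzero multiple of $x^{-c}(1-x)^{-1/2}$. Define
$$
U_0=\frac{uv_1'-u_1'v}{W},\qquad U_1=\frac{u_1v-uv_1}{(1-x)W}.
$$
These functions are invariant under $\sigma$ and $\tau$, are holomorphic on $\C\setminus\{0,1\}$, belong to $\O$, and have power growth at $0$ and $\infty$. They are therefore Laurent polynomials. Cramer's rule gives $f=U_0\phi+U_1(1-x)\phi'$, which is (i).

\emph{Case 2: $\sigma f_0\notin\Pi$.} Now $\sigma g\notin\Pi$ for every $g\in\Pi\setminus\C f$. If such a $g$ is a branch of $f$, then $\sigma g\in\O$ by Lemma~\ref{lm:local}. The subspace $\{g\in\Pi:\sigma g\in\O\}$ thus contains $f_0$. It does not contain $f$, so it equals $\C f_0$. It follows that every branch of $f$ lies in $\O$, in $\C f$ or in $\C f_0$.

Put $f_k=\sigma^kf_0$. No $f_k$ lies in $\C f$. Since $\sigma$ is invertible on the finite-dimensional span of the branches, $f_0$ is a linear combination of $f_1,f_2,\ldots$. As $f_0\notin\O$, these cannot all lie in $\O$. Hence there is a least $n\ge1$ with $f_n\in\C f_0$, and $f_1,\ldots,f_{n-1}\in\O$. The $\nu=n+1$ distinct lines
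$$
\C f,\ \C f_0,\ \ldots,\ \C f_{n-1}
$$
are permuted as follows: $\sigma$ fixes the first and cycles the others, while $\tau$ interchanges the first two and fixes the others. So $\sigma\tau$ is a $\nu$-cycle.

This action defines a compact Riemann surface $X$ and a map $x$ of degree $\nu$ from $X$ to the sphere, unramified outside $0,1,\infty$. The total ramification is $(\nu-2)+1+(\nu-1)=2\nu-2$, so $X$ has genus zero. Choose a coordinate $y$ on $X$ with $y=1$ at the point over $0$ corresponding to $\C f$, with $y=\infty$ at the other point over $0$, and with $y=0$ at the point over $\infty$. Comparing divisors gives $\mu x=(y-1)/y^\nu$ for a constant $\mu\neq0$. Hence $y=\B_\nu(\mu x)$ near $y=1$.

Lift $f$ to a multivalued function on $X$. By construction, its determinations at any point are constant multiples of each other. It is holomorphic over $\C\setminus\{0,1\}$ and at $y=1$. It is also holomorphic at all points over $x=1$: at the unramified ones because $f_1,\dots,f_{n-1}\in\O$, and at the ramified one because $u+v$ is holomorphic in $\sqrt{1-x}$. Thus, for a suitable $r$, the function $y^{-r}f$ is single-valued and holomorphic for $y\in\C\setminus\{0\}$. It has power growth at $0$ and $\infty$, so it is a Laurent polynomial in $y$. Shifting $r$ by an integer gives (iv).
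\end{proof}

For $d\ne0$ the operator \eqref{eq:L} is irregular at $\xi=\infty$ if $d>0$, and at $\xi=0$ if $d<0$. We replace monodromy by the differential Galois group, using the following standard facts \cite[Chapters 1 and 3]{vdPS}.

\smallskip\noindent
(G1) A full set of solutions of a linear differential operator over $\C(x)$, taken in a differential field with constants $\C$, generates a Picard--Vessiot field $K$, unique up to isomorphism. Its Galois group $G$ is a linear algebraic group. The fixed field of the identity component $G^\circ$ is algebraic over $\C(x)$. A closed subgroup with fixed field $\C(x)$ equals $G$. A $G$-stable space of solutions is the solution space of an operator over $\C(x)$.

\smallskip\noindent
(G2) Every such operator has a full set of formal solutions at $\xi$ in a graded differential integral domain $\bigoplus_qe^q\mathcal R$, whose fraction field has constants $\C$. Here $q$ runs over the polynomials without constant term in fractional powers of $x$ (if $\xi=\infty$) or of $1/x$ (if $\xi=0$). The ring $\mathcal R$ is generated by formal Puiseux series, the powers $x^\rho$ and $\log x$. The solution space is graded. The set of \emph{exponential parts} $q$ occurring in it is stable under a formal circuit around $\xi$, and it equals $\{0\}$ exactly when $\xi$ is at worst a regular singular point.

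\smallskip
The Newton polygon of \eqref{eq:L} shows that its nonzero exponential parts at $\xi$ are
\begin{equation}\label{eq:exp}
\omega q_0,\qquad q_0=d(\lambda x)^{1/d},\quad \omega^{d}=1,
\end{equation}
each with multiplicity one.

\begin{lemma}\label{lm:irregular}
Suppose that $f$ has type $(d,\lambda)$ with $d\ne0$, and that $f^2$ is hypergeometric. Then $d\in\{1,2\}$, and $f$ satisfies an equation of order $d$ over $\C(x)$ whose exponential parts at infinity are \eqref{eq:exp}.
\end{lemma}
\begin{proof}
Let $K$ be a Picard--Vessiot field of $L$ containing $f$. For $d<0$ we take the field generated by the formal solutions at $0$. For $d>0$ we take the field generated by the analytic solutions on the Riemann surface of $\log x$, and identify it with the formal one at $\infty$ by (G1). Every solution $g$ of $L$ decomposes as $g=\sum_\omega g_\omega$, with $g_\omega\in e^{\omega q_0}\mathcal R$ and $\omega=0$ or $\omega^d=1$. Call $\{\omega:g_\omega\ne0\}$ the \emph{support} of $g$.

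The span $V$ of the orbit $Gf$ is the solution space of an operator $L_0$ over $\C(x)$. This operator is irregular at $\xi$. Otherwise $f$ would converge (if $d<0$) or be an entire function of polynomial growth (if $d>0$). So some $g\in Gf$ has a point $\omega\ne0$ in its support. The component of $g^2$ with exponential part $2\omega q_0$ is then $g_\omega^2\ne0$.

The series $f^2$ is not a polynomial. Let $M$ be its operator \eqref{eq:L}. Then $M$ annihilates $g^2$ for every $g\in Gf$. In particular, $2\omega q_0$ is an exponential part of $M$ at $\xi$.

\emph{The case $d<0$.} Dividing $f$ by a power of $x$ changes neither its type nor that of $f^2$, so in computing the latter we may assume $\gamma_0\ne0$. For large $k$ we have $|\gamma_k|\asymp|\lambda|^kk!^{|d|}k^\rho$ with some real $\rho$. Hence
$$
\frac1{|\gamma_n|}\sum_{k=1}^{n-1}|\gamma_k\gamma_{n-k}|\le C\sum_{1\le k\le n/2}k^\rho\binom nk^{-|d|}\longrightarrow0
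$$
by dominated convergence, since $\binom nk\ge2^k$ in this range. The $n$th coefficient of $f^2$ is thus asymptotic to $2\gamma_0\gamma_n$, so $f^2$ also has type $(d,\lambda)$. By \eqref{eq:exp}, $2\omega q_0$ is not an exponential part of $M$. This contradiction shows that $d>0$.

\emph{The case $d>0$.} Now $f^2$ is entire. By \eqref{eq:exp}, the nonzero exponential parts of $M$ differ from one another by roots of unity. They are therefore all of the form $\eta q_0$ with $|\eta|=2$.

Let $\Sigma$ be the support of any $g\in Gf$. Suppose that $\omega\ne\omega'$ are the ends of an edge of the convex hull of $\Sigma$, where a segment counts as its own edge, and that $\omega'\ne-\omega$. This edge contains no other point of $\Sigma$. So the component of $g^2$ at $(\omega+\omega')q_0$ is $2g_\omega g_{\omega'}\ne0$. This is impossible, since $0<|\omega+\omega'|<2$. Thus every edge is a diameter of the unit circle, and the hull is a point or a diameter $[-\omega,\omega]$. In the latter case $0\notin\Sigma$, since otherwise $g^2$ would have the component $2g_0g_\omega\neq0$ at $\omega q_0$. We conclude that $Gf$ lies in a finite union of subspaces: the solutions supported in $\{0\}$, and those supported in one of the sets $\{\omega,-\omega\}$.

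The continuation $\sigma$ around the origin belongs to $G$. An element of $K$ fixed by $G^\circ$ and $\sigma$ is algebraic and single-valued, hence rational. By (G1), $G$ is generated by $G^\circ$ and $\sigma$. As $\sigma f=f$, the orbit $Gf=G^\circ f$ is an irreducible variety, so it lies in just one of the subspaces above. It cannot lie in the first, because $L_0$ is irregular. Hence the exponential parts of $L_0$ are among $\pm\omega q_0$ for a single $\omega\neq0$. By (G2) they include all $d$ parts \eqref{eq:exp}. Therefore $\dim V=d\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency is Lemma~\ref{lm:suff}. For necessity, polynomials have the form (iv) with $\nu=1$, so let $f$ have type $(d,\lambda)$. After scaling we may take $\lambda=1$. If $d=0$, apply Lemma~\ref{lm:Fuchs}. Otherwise $d\in\{1,2\}$ by Lemma~\ref{lm:irregular}, and $f$ is entire.

If $d=1$, then $f'/f$ is rational and equals $1+O(1/x)$ at infinity. This gives (iii).

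Let $d=2$, and write the equation from Lemma~\ref{lm:irregular} as $(\theta^2+T_1\theta+T_0)f=0$ with $T_0,T_1\in\C(x)$. It has formal solutions $y_\pm$ at infinity with $\theta y_\pm/y_\pm=\pm\sqrt x+O(1)$. Their Wronskian shows that $T_1=O(1)$, and substituting $y_+$ then gives $T_0\sim-x$. After clearing denominators, the operator becomes $\sum_{i=0}^nx^iC_i(\theta)$ with polynomials $C_i$, of which $C_n$ is a nonzero \emph{constant}. Setting $\gamma_k=0$ for $k<0$, we obtain a recurrence
\begin{equation}\label{eq:backward}
\gamma_k=\sum_{j=1}^n\pi_j(k)\gamma_{k+j},\qquad k\in\Z,
\end{equation}
with polynomial coefficients $\pi_j$.

For large $k$ we have $\gamma_k=\gamma(k)$, where
$$
\gamma(s)=C\,\frac{\prod_i\Gamma(s+a_i)}{\prod_j\Gamma(s+b_j)}
$$
has two more factors in the denominator than in the numerator. The ratios $\gamma(s+j)/\gamma(s)$ are rational, so $\gamma(s)$ satisfies \eqref{eq:backward} identically in $s$. It is holomorphic in a right half-plane. Running \eqref{eq:backward} to the left shows that $\gamma$ is entire and that $\gamma(k)=\gamma_k$ for all $k\in\Z$.

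Since $\gamma$ is entire, each class modulo $\Z$ contains at least as many $b_j$ as $a_i$. Hence
$$
\gamma(s)=\frac{S(s)}{\Gamma(s+\beta_1)\Gamma(s+\beta_2)}
$$
with $S$ rational. The poles of $S$ lie among those of the two gamma functions, and increasing $\beta_1,\beta_2$ by integers multiplies $S$ by a polynomial. A large enough increase therefore makes $S$ a polynomial. As $\gamma$ vanishes at all negative integers, one of the $\beta_i$ is an integer, say $\beta_2=N+1$. By further increases we may assume that $N\ge0$ and that $c=\beta_1-N$ has real part greater than $1$. Then
$$
x^Nf=\sum_{k=0}^\infty\frac{S(k-N)}{\Gamma(c)\,(c)_k\,k!}\,x^k,
$$
which is (ii).
\end{proof}

\begin{corollary}
The square of a divergent hypergeometric series is never hypergeometric. If $f$ and $f^2$ are hypergeometric and $f$ satisfies no homogeneous linear differential equation of order at most two over $\C(x)$, then $f=\B_\nu(\lambda x)^rP(\B_\nu(\lambda x))$ with $\nu\ge3$.
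\end{corollary}
\begin{proof}
All series in Theorem~\ref{th:main} converge. Those in (i)--(iii), and those in (iv) with $\nu\le2$, satisfy an equation of order at most two.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{th:main} completes the list of hypergeometric squares, and Theorems~\ref{th:product} and~\ref{th:sharp} settle products of two perturbations of a generic Gauss series. The following questions are not answered here.

\begin{enumerate}
\item Which pairs of different hypergeometric series have a hypergeometric product? The answer must include the transformations of Euler and Kummer and the formulas of Orr. Lemma~\ref{lm:branch} still applies, but it constrains only pairs of branches, and Lemma~\ref{lm:local} does not carry over directly.

\item Which hypergeometric series have a hypergeometric $n$th power for a given $n\ge3$? The families (iii) and (iv) have this property for every $n$.

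\item Is there an analogue of Theorem~\ref{th:main} for basic hypergeometric series? Our proof relies on the local monodromy at $x=1$, for which a substitute would be needed.
\end{enumerate}

\end{document}
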